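\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large The Range of Shrinkage for Recentered Confidence Balls}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
The usual confidence ball of radius $c$ for a $p$-variate normal mean can be improved by moving its center to the positive-part James--Stein estimator with a suitable constant $a$. Hwang and Casella proved this for $a$ up to about $0.8(p-2)$, whereas the known necessary condition is $a\leq 2(p-2)$. We show that the improving constants form an interval $(0,a^*]$, and that $a^*\geq 2(p-2)\min\{1,p/c^2\}$ for every $p\geq3$. In particular, $a^*=2(p-2)$ at all confidence levels up to $1/2$. At each fixed higher level, we show that $a^*$ equals an explicit noncentral chi-square quantile, up to an error that is exponentially small in $p$.

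\section{Introduction}

This paper is concerned with how far the center of the usual confidence ball for a normal mean can be shrunk without loss of coverage. Let $X\sim N(\theta,I_p)$, where $p\geq3$. Given $0<\alpha<1$, define $c>0$ by $\Pr(\chi_p^2\leq c^2)=1-\alpha$. The usual confidence set is the closed ball of radius $c$ about $X$. For $a>0$, let
\[
\hat\theta_a=\left(1-\frac{a}{|X|^2}\right)_+X
\]
be the positive-part James--Stein estimator. The ball of radius $c$ about $\hat\theta_a$ has the same volume as the usual one. Its coverage probability depends on $\theta$ only through $t=|\theta|$, and we denote it by
\[
G(a,t)=\Pr\bigl(|\hat\theta_a-\theta|\leq c\bigr).
\]
We call $a$ a \emph{dominating constant} if $G(a,t)\geq1-\alpha$ for all $t\geq0$. This inequality is always strict at $t=0$.

For point estimation under squared error, James and Stein \cite{JS} showed that shrinkage improves on $X$ when $0<a<2(p-2)$. Stein \cite{Stein} argued heuristically that recentering should also improve the confidence ball. Brown \cite{Brown} and Joshi \cite{Joshi} proved that the usual ball is inadmissible, but did not exhibit a better set. The first dominating constants were found by Hwang and Casella \cite{HC82} for $p\geq4$. They later enlarged the range and included $p=3$ \cite{HC84}, and Hwang and Chen \cite{HChen} treated spherically symmetric distributions. Sets with other radii or shapes have been studied in \cite{AK,CH83,Efron,Samworth,Shinozaki,TB}. We refer to Casella and Hwang \cite{CH12} for a survey.

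The constants covered by \cite{HC82,HC84} are smaller than $p-2$. For customary levels and large $p$, they extend to about $0.8(p-2)$. In the other direction, the behavior of $G(a,t)$ for large $t$ forces $a\leq2(p-2)$, see \cite{HC82}. To our knowledge, this gap has not been closed at any level, even asymptotically.

\begin{prob}\label{problem}
Given $p$ and $\alpha$, find the set of dominating constants.
\end{prob}

Let $\chi_p^2(c^2)$ be a noncentral chi-square variable with noncentrality $c^2$, and define $b=b(p,\alpha)$ by
\[
\Pr\bigl(\chi_p^2(c^2)\geq b\bigr)=1-\alpha .
\]
Our first result holds in every dimension and at every level.

\begin{thm}\label{T1}
The dominating constants form an interval $(0,a^*]$, where
\[
2(p-2)\min\left\{1,\frac{p}{c^2}\right\}\leq a^*\leq\min\{2(p-2),\,b\}.
\]
\end{thm}

For example, at the level $95\%$ we get $a^*>30$ for $p=25$ and $a^*>157$ for $p=100$. For fixed $\alpha$, the ratio of the two bounds tends to $1$ as $p\to\infty$. When $c^2\leq p$ they coincide, and the next theorem shows that this condition cannot be relaxed by much.

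\begin{thm}\label{T2}
If $c^2\leq p$, then $a^*=2(p-2)$. If $c^2>p+2$, then $a^*<2(p-2)$.
\end{thm}

The median of $\chi_p^2$ is less than $p$, see \cite{CR}. Hence Theorem \ref{T2} solves Problem \ref{problem} for all $\alpha\geq1/2$. At the remaining levels, the answer in high dimensions is given by the quantile $b$.

\begin{thm}\label{T3}
Fix $0<\alpha<1/2$, and let $z$ be the upper $\alpha$-quantile of the standard normal distribution. For all sufficiently large $p$,
\[
b-e^{-p/25}\leq a^*\leq b .
\]
In particular, $a^*=2p-(\sqrt3-1)z\sqrt{2p}+o(\sqrt p)$.
\end{thm}

We do not obtain an exact formula for $a^*$ in a given dimension when $c^2>p$. Also, when $c^2$ is much larger than $p$, the bound of \cite{HC84} can exceed the lower bound in Theorem \ref{T1}.

Following Hwang and Casella \cite{HC82}, we study the derivative of the coverage probability with respect to $t$. The new ingredient is a variable $x\in(-1,1)$ in which this derivative becomes the integral of an odd weight against a function with a single minimum. To compare the values of this function at $x$ and $-x$, we insert an intermediate value obtained by reflection about the minimum. This gives the following criterion.

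\begin{thm}\label{T4}
If $t>c$ and
\begin{equation}\label{criterion}
a(t^2+c^2)\leq2(p-2)(t^2-c^2+2p),
\end{equation}
then $\partial_tG(a,t)<0$.
\end{thm}

\section{How to find the variable $x$}

In this section we describe the event of coverage conditionally on $|X-\theta|$, and we read off the variable $x$ from its boundary. We assume that $t>c$, and we write
\[
m=p-2,\qquad \lambda=t^2-c^2>0 .
\]
Take $\theta=(t,0,\ldots,0)$, and put
\[
Z=X-\theta,\qquad S=|Z|^2,\qquad Y=a+c^2-S .
\]
If $|X|^2\leq a$, then $\hat\theta_a=0$ and $\theta$ is not covered. If $|X|^2>a$, the relation $2X\cdot\theta=|X|^2+t^2-S$ gives
\[
t^2-|\hat\theta_a-\theta|^2=\left(1-\frac{a}{|X|^2}\right)(\lambda+Y),
\]
and $\theta$ is covered exactly when this quantity is at least $\lambda$. Therefore coverage is equivalent to
\[
Y>0\quad\text{and}\quad |X|^2\geq a+\frac{a\lambda}{Y}.
\]
Since $|X|^2=t^2+2tZ_1+S$, we obtain
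\begin{equation}\label{event}
G(a,t)=\Pr\bigl(Y>0,\ Z_1\geq\xi(S)\bigr),
\end{equation}
where
\begin{equation}\label{xi}
\xi(s)=\frac1{2t}\left(a+\frac{a\lambda}{y}-t^2-s\right),\qquad y=a+c^2-s .
\end{equation}

The pair $(Z_1,S)$ has density $\kappa_p(s-v^2)^{(p-3)/2}e^{-s/2}$ on the region $s>v^2$, where $\kappa_p$ is a positive constant. So we need to understand $s-\xi^2$. Set
\[
q=y(y+\lambda),\qquad r=a+\frac{a\lambda}{y}=\frac{aq}{y^2}.
\]
Then $r+t^2-s=(q+a\lambda)/y$, and
\[
4t^2(s-\xi^2)=4t^2s-(r-t^2-s)^2=4t^2r-(r+t^2-s)^2 .
\]
Multiplying by $y^2$ and completing the square, we find
\[
4t^2y^2(s-\xi^2)=4at^2q-(q+a\lambda)^2=(2atc)^2-\bigl(q-a(t^2+c^2)\bigr)^2 .
\]
This suggests defining $x$ by
\begin{equation}\label{defx}
q=a(t^2+c^2+2tcx),
\end{equation}
so that
\begin{equation}\label{circle}
s-\xi^2=\left(\frac{ac}{y}\right)^2(1-x^2).
\end{equation}
The derivatives of $\xi$ at fixed $s$ are also simple in this variable. From \eqref{xi},
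\begin{align}
\partial_t\xi&=-\frac{q-a(t^2+c^2)}{2t^2y}=-\frac{acx}{ty},\label{xit}\\[4pt]
\partial_a\xi&=\frac{q-a\lambda}{2ty^2}=\frac{ac(c+tx)}{ty^2}.\label{xia}
\end{align}

For fixed $\lambda$, we now regard $y$ as a function of $q>0$, namely the positive root of $y(y+\lambda)=q$. Define
\[
u=\lambda+2y=\sqrt{\lambda^2+4q},\qquad
R(q)=\frac{y^{-m}e^{y/2}}{u},\qquad H(q)=\frac{R(q)}{y},
\]
and let $w(x)=(1-x^2)^{(p-3)/2}$.

\begin{thm}\label{formula}
For $a>0$ and $t>c$, with $q$ given by \eqref{defx}, we have
\begin{align}
\partial_tG(a,t)&=K\int_{-1}^1x\,R(q)\,w(x)\,dx,\label{Gt}\\[4pt]
\partial_aG(a,t)&=-K\int_{-1}^1(c+tx)\,H(q)\,w(x)\,dx,\label{Ga}
\end{align}
where $K=2\kappa_p(ac)^{p-1}e^{-(a+c^2)/2}$.
\end{thm}

\begin{proof}
By \eqref{event},
\[
G(a,t)=\kappa_p\int_0^{a+c^2}e^{-s/2}\int_{\xi(s)}^\infty
(s-v^2)^{(p-3)/2}\,\mathbf 1_{\{v^2<s\}}\,dv\,ds .
\]
As $y\downarrow0$ we have $\xi\to+\infty$, locally uniformly in $(a,t)$. So the inner integral vanishes when $s$ is near $a+c^2$. On the rest of the range it is locally Lipschitz in $(a,t)$, uniformly in $s$. It is differentiable unless $\xi^2=s$, and by \eqref{circle} this happens for at most two values of $s$. Hence we may differentiate under the outer integral. If $\partial$ stands for either partial derivative, then
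\[
\partial G=-\kappa_p\int_{\{y>0,\ \xi^2<s\}}e^{-s/2}(s-\xi^2)^{(p-3)/2}\,\partial\xi\,ds .
\]
By \eqref{defx} and \eqref{circle}, the domain of integration corresponds bijectively to $-1<x<1$, and $|ds|=2atc\,dx/u$. Substituting \eqref{circle}, \eqref{xit} and \eqref{xia} gives both formulas.
\end{proof}

\section{Proof of Theorem \ref{T4}}

The plan of this section is as follows. Since $w$ is even, \eqref{Gt} is negative provided that $R$ is larger at $-x$ than at $x$ for $0<x<1$. We first show that $R$ has a unique minimum point $q_0$, which under \eqref{criterion} lies to the right of the midpoint $a(t^2+c^2)$. We then show that $R$ rises faster on the left of $q_0$ than on the right.

Throughout, $\lambda$ is fixed and primes denote derivatives in $q$. Since $y'=1/u$ and $u'=2/u$, we have
\begin{equation}\label{logR}
(\log R)'=\frac1u\left(\frac12-\psi(q)\right),\qquad\text{where}\quad
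\psi(q)=\frac my+\frac2u .
\end{equation}

\begin{lem}\label{minimum}
There is a number $q_0>2m\lambda+4mp$ such that $R$ is strictly decreasing on $(0,q_0]$ and strictly increasing on $[q_0,\infty)$.
\end{lem}

\begin{proof}
The function $\psi$ decreases strictly from $\infty$ to $0$. Let $q_0$ be the solution of $\psi(q_0)=1/2$. The monotonicity statements follow from \eqref{logR}.

Let $y_0$ and $u_0$ be the values of $y$ and $u$ at $q_0$, and put $\eta=2y_0/u_0\in(0,1)$. The equation $\psi(q_0)=1/2$ says that $y_0=2m+2\eta$. Moreover, $\eta\lambda=\eta(u_0-2y_0)=2y_0(1-\eta)$. Thus
\begin{align*}
q_0-2m\lambda&=y_0^2+2\eta\lambda=y_0(y_0+4-4\eta)\\
&=4(m+\eta)(p-\eta)=4mp+4\eta(2-\eta),
\end{align*}
which exceeds $4mp$.
\end{proof}

\begin{lem}\label{reflection}
For $0<d<q_0$, we have $R(q_0+d)<R(q_0-d)$.
\end{lem}

\begin{proof}
Let $\ell=(\log R)'$. We claim that $\ell$ is strictly concave on $(0,2q_0)$. From $y''=-2/u^3$ and $y'''=12/u^5$ we get
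\[
(\log y)'''=\frac{12}{yu^5}+\frac{6}{y^2u^4}+\frac{2}{y^3u^3}.
\]
Also $(\log u)'''=64/u^6$. Since $u>2y$, it follows that
\[
u^5\ell''=6-\frac my\left(12+\frac{6u}{y}+\frac{2u^2}{y^2}\right)-\frac{64}{u}
<6-32\,\psi(q).
\]
If $q<2q_0$, then $y<2y_0$ and $u<2u_0$, so that $\psi(q)>\psi(q_0)/2=1/4$. This proves the claim.

As $\ell(q_0)=0$, concavity gives $\ell(q_0+v)+\ell(q_0-v)<0$ for $0<v<q_0$. The integral of this sum over $0<v<d$ equals $\log R(q_0+d)-\log R(q_0-d)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Put $\bar q=a(t^2+c^2)$. By \eqref{criterion} and Lemma \ref{minimum}, we have $\bar q<q_0$. For $0<x<1$, let $q_\pm=\bar q\pm2atcx$, so that $0<q_-<q_+$. We show that $R(q_+)<R(q_-)$.

Case 1: $q_+\leq q_0$. The inequality holds because $R$ is decreasing on $(0,q_0]$.

Case 2: $q_+>q_0$. Then $q_-=2\bar q-q_+<2q_0-q_+<q_0$. Lemmas \ref{reflection} and \ref{minimum} yield
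\[
R(q_+)<R(2q_0-q_+)<R(q_-).
\]

Consequently, by \eqref{Gt},
\[
\partial_tG(a,t)=K\int_0^1x\bigl(R(q_+)-R(q_-)\bigr)w(x)\,dx<0. \qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We need two elementary facts, which go back to Hwang and Casella \cite{HC82}:
\begin{equation}\label{facts}
G(a,t)\geq1-\alpha\quad\text{for }t\leq c,\qquad\qquad
\lim_{t\to\infty}G(a,t)=1-\alpha .
\end{equation}
Indeed, if $t\leq c$, the ball of radius $c$ about $\theta$ contains the origin. By convexity it contains $\hat\theta_a$ whenever it contains $X$. The limit holds because $\hat\theta_a-X\to0$ in probability as $t\to\infty$. For the same reason, $G(a,t)\to1-\alpha$ as $a\downarrow0$ with $t$ fixed.

To see that the dominating constants form an interval, we prove that the coverage probability is unimodal in $a$.

\begin{lem}\label{unimodal}
Fix $t>c$. Then $\partial_aG(a,t)$ changes sign at most once on $a>0$, and only from positive to negative.
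\end{lem}

\begin{proof}
Let $\beta=(\lambda+y)/u$, which decreases from $1$ to $1/2$ as $q$ increases. Since $q/u=\beta y$ and $y/u=1-\beta$, we have
\[
\frac{qH'(q)}{H(q)}=\frac qu\left(\frac12-\frac{p-1}{y}-\frac2u\right)
=\frac{q}{2\sqrt{\lambda^2+4q}}-\beta(p+1-2\beta).
\]
For $p\geq3$, the function $\beta(p+1-2\beta)$ is increasing in $\beta\leq1$. So $qH'(q)/H(q)$ is strictly increasing in $q$. It follows that $H(av)/H(a\lambda)$ is strictly increasing in $a$ when $v>\lambda$, and strictly decreasing in $a$ when $0<v<\lambda$.

Take $v=t^2+c^2+2tcx$, and note that $v-\lambda=2c(c+tx)$. We see that
\[
\int_{-1}^1(c+tx)\,\frac{H(av)}{H(a\lambda)}\,w(x)\,dx
\]
is strictly increasing in $a$. By \eqref{Ga}, its sign is opposite to that of $\partial_aG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $a\leq2m$ and $ac^2\leq2mp$. For every $t>c$,
\[
a(t^2+c^2)=a\lambda+2ac^2\leq2m\lambda+4mp .
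\]
By Theorem \ref{T4}, $G(a,t)$ is strictly decreasing for $t>c$. Hence $a$ is dominating, by \eqref{facts}.

Suppose next that $a>2m$. As $t\to\infty$, relation \eqref{defx} gives $q/\lambda\to a$. Thus $y\to a$ and $\psi(q)\to m/a<1/2$, uniformly for $|x|\leq1$. By \eqref{logR}, for large $t$ the function $R$ is increasing throughout the range of integration in \eqref{Gt}. So $\partial_tG>0$ for all large $t$, and \eqref{facts} shows that $a$ is not dominating.

For $t>c$, coverage requires $|X|^2>a$, whence $G(a,t)\leq\Pr(\chi_p^2(t^2)>a)$. Letting $t\downarrow c$, we see that every dominating constant is at most $b$.

Finally, let $a_1$ be dominating and let $0<a<a_1$. For $t>c$, Lemma \ref{unimodal} gives
\[
G(a,t)\geq\min\{G(0+,t),\,G(a_1,t)\}\geq1-\alpha .
\]
Hence $a$ is dominating. The supremum $a^*$ of the dominating constants is itself dominating, since $G(a,t)$ is continuous in $a$ for each $t>c$.
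\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The first assertion is contained in Theorem \ref{T1}. For the second, let $a=2m$ and $c^2>p+2$. By \eqref{facts}, it is enough to show that $\partial_tG>0$ for all large $t$.

Put $\varepsilon=1/\lambda$ and $F(v,\varepsilon)=\lambda R(\lambda v)$. Explicitly,
\[
F(v,\varepsilon)=\frac{y^{-m}e^{y/2}}{1+2\varepsilon y},\qquad\text{where}\quad
y+\varepsilon y^2=v .
\]
This function is smooth and positive near $(a,0)$. By \eqref{defx}, $q/\lambda=\bar v+hx$, where
\[
\bar v=a+2ac^2\varepsilon,\qquad h=2atc\,\varepsilon,\qquad
h^2=4a^2c^2\varepsilon+O(\varepsilon^2).
\]
The moments $\mu_j=\int_{-1}^1x^jw(x)\,dx$ satisfy $\mu_4=3\mu_2/(p+2)$. Taylor's formula applied to \eqref{Gt} therefore gives
\begin{equation}\label{taylor}
\partial_tG=K\varepsilon h\mu_2\left(F_v(\bar v,\varepsilon)
+\frac{h^2}{2(p+2)}F_{vvv}(a,0)+O(\varepsilon^2)\right).
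\end{equation}
At $v=\bar v$ we have $y=a+(2ac^2-a^2)\varepsilon+O(\varepsilon^2)$, and so
\[
\frac{F_v}{F}=\frac1{1+2\varepsilon y}
\left(\frac{y-a}{2y}-\frac{2\varepsilon}{1+2\varepsilon y}\right)
=(c^2-p)\varepsilon+O(\varepsilon^2).
\]
At $(a,0)$ we have $F_v=0$, so that $F_{vvv}/F=(\log F)_{vvv}=-2m/a^3=-1/a^2$. Thus the expression in parentheses in \eqref{taylor} equals
\[
F(a,0)\left(c^2-p-\frac{2c^2}{p+2}\right)\varepsilon+O(\varepsilon^2)
=F(a,0)\,\frac{p(c^2-p-2)}{p+2}\,\varepsilon+O(\varepsilon^2),
\]
which is positive for small $\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

In view of Theorem \ref{T1}, our task is to show that $b-e^{-p/25}$ is dominating for large $p$. There are three cases, according to the limit $\tau$ of $t^2/p$. For $\tau=\infty$ we use Theorem \ref{T4}. For $1<\tau<\infty$ the central limit theorem suffices. For $\tau=1$ we show that, once an event of exponentially small probability is removed, the coverage probability increases with $t$.

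Fix $0<\alpha<1/2$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and set
\[
\delta=(\sqrt3-1)z>0,\qquad N=\frac{S-p}{\sqrt{2p}} .
\]
As $p\to\infty$, the pair $(Z_1,N)$ converges in distribution to a pair of independent standard normal variables. Since $\chi_p^2(c^2)$ is distributed as $c^2+2cZ_1+S$, we obtain
\begin{equation}\label{quantiles}
c^2=p+(z+o(1))\sqrt{2p},\qquad b=2p-(\delta+o(1))\sqrt{2p}.
\end{equation}

In what follows, $a\in[b-1,b]$ and $t\geq c$ may depend on $p$, and limits may be taken along any sequence of dimensions. By \eqref{quantiles},
\begin{equation}\label{Y}
Y=2p+(z-\delta-N+o(1))\sqrt{2p},\qquad Y-a=(z-N+o(1))\sqrt{2p},
\end{equation}
where the terms $o(1)$ are not random. Let $\mathcal E$ be the event $|S-p|\leq p/2$. Chernoff's inequality gives
\begin{equation}\label{chernoff}
\Pr(\mathcal E^c)\leq e^{-\frac p2(\frac12-\log\frac32)}+e^{-\frac p2(\log2-\frac12)}
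\leq2e^{-p/22}.
\end{equation}
For large $p$ we have $p\leq Y\leq3p$ on $\mathcal E$. So on $\mathcal E$ the variable $\xi=\xi(S)$ is a smooth function of $(a,t)$, up to and including $t=c$. Define
\[
G_0(a,t)=\Pr\bigl(\mathcal E\cap\{Z_1\geq\xi\}\bigr).
\]
By \eqref{event}, $G\geq G_0$ for $t>c$.

We may rewrite \eqref{xi} as
\[
\xi=\frac1{2t}\left(Y-2c^2-\frac{\lambda(Y-a)}{Y}\right).
\]
If $t^2/p\to\tau\in[1,\infty)$, then \eqref{quantiles} and \eqref{Y} show that on $\mathcal E$,
\begin{equation}\label{xilimit}
\xi=\frac{(\tau-3)N-(\tau+1)z-2\delta}{\sqrt{8\tau}}+o_P(1),
\end{equation}
where $o_P(1)$ denotes a term tending to zero in probability.

\begin{lem}\label{middle}
If $t^2/p\to\tau\in(1,\infty)$, then $G_0(a,t)$ tends to a limit greater than $1-\alpha$.
\end{lem}

\begin{proof}
Since $8\tau+(\tau-3)^2=(\tau+1)^2+8$, it follows from \eqref{xilimit} that
\[
G_0(a,t)\longrightarrow\Phi\left(\frac{(\tau+1)z+2\delta}{\sqrt{(\tau+1)^2+8}}\right).
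\]
The function $\sqrt{v^2+8}-v$ is strictly decreasing, and its value at $v=2$ is $2\sqrt3-2=2\delta/z$. Taking $v=\tau+1>2$, we see that the argument of $\Phi$ exceeds $z$.
\end{proof}

\begin{lem}\label{edge}
If $t^2/p\to1$, then $\sqrt{2p}\,\partial_tG_0(a,t)$ and $-\sqrt{2p}\,\partial_aG_0(a,t)$ tend to positive limits.
\end{lem}

\begin{proof}
We may assume that $p>3$. The conditional density of $Z_1$ given $S$ is
\[
f(v\mid S)=\frac{\Gamma(p/2)}{\Gamma((p-1)/2)\sqrt{\pi S}}
\left(1-\frac{v^2}{S}\right)_+^{(p-3)/2}.
\]
For either partial derivative we have
\begin{equation}\label{G0}
\partial G_0=-\mathbb E\bigl[\mathbf 1_{\mathcal E}\,f(\xi\mid S)\,\partial\xi\bigr].
\end{equation}
On $\mathcal E$, the density $f$ is bounded by a constant independent of $p$. By Stirling's formula and \eqref{xilimit} with $\tau=1$,
\[
f(\xi\mid S)=\varphi\left(\frac{N+\sqrt3\,z}{\sqrt2}\right)+o_P(1).
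\]
Using the first equalities in \eqref{xit} and \eqref{xia}, together with \eqref{quantiles}, \eqref{Y} and $\lambda=o(p)$, we get
\begin{align*}
-\sqrt{2p}\,\partial_t\xi&=\sqrt{2p}\;\frac{Y^2-2ac^2+\lambda(Y-a)}{2t^2Y}
=-\delta-2N+o_P(1),\\[4pt]
\sqrt{2p}\,\partial_a\xi&=\sqrt{2p}\;\frac{Y^2+\lambda(Y-a)}{2tY^2}
=\frac1{\sqrt2}+o_P(1).
\end{align*}
On $\mathcal E$, both quantities are bounded in absolute value by a constant multiple of $1+|N|$. As $\mathbb EN^2=1$, they are uniformly integrable, and we may pass to the limit in \eqref{G0}.

The function $v\mapsto\varphi(v)\varphi((v+\sqrt3\,z)/\sqrt2)$ is a constant $M>0$ times a normal density with mean $-z/\sqrt3$. Hence the two limits are
\[
M\left(\frac{2z}{\sqrt3}-\delta\right)=Mz\left(1-\frac1{\sqrt3}\right)
\qquad\text{and}\qquad\frac{M}{\sqrt2},
\]
and both are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $a=b-e^{-p/25}$, and suppose that $a$ fails to be dominating for infinitely many $p$. By \eqref{facts}, for each such $p$ there is $t_p>c$ with $G(a,t_p)<1-\alpha$. Passing to a subsequence, we may assume that $t_p^2/p\to\tau\in[1,\infty]$.

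Case 1: $\tau=\infty$. Condition \eqref{criterion} can be written as
\[
2ac^2-4mp\leq(2m-a)(t^2-c^2).
\]
By \eqref{quantiles}, the left side is $O(p^{3/2})$, while $2m-a\sim\delta\sqrt{2p}$. So for large $p$ the condition holds for all $t\geq t_p$. Theorem \ref{T4} and \eqref{facts} then give $G(a,t_p)>1-\alpha$.

Case 2: $1<\tau<\infty$. Lemma \ref{middle} gives $G(a,t_p)>1-\alpha$ for large $p$.

Case 3: $\tau=1$. We apply the mean value theorem in $t$ and then in $a$. By Lemma \ref{edge}, there is a constant $\gamma>0$ such that for large $p$,
\[
G(a,t_p)\geq G_0(a,t_p)\geq G_0(a,c)\geq G_0(b,c)+\gamma p^{-1/2}e^{-p/25}.
\]
With $b$ in place of $a$ and $t=c$, the inequality $Z_1\geq\xi$ reads $c^2+2cZ_1+S\geq b$. By the definition of $b$ and \eqref{chernoff},
\[
G_0(b,c)\geq1-\alpha-2e^{-p/22}.
\]
Again $G(a,t_p)>1-\alpha$ for large $p$.

Each case contradicts the choice of $t_p$. Thus $a^*\geq b-e^{-p/25}$ for large $p$. The upper bound is part of Theorem \ref{T1}, and the expansion of $a^*$ follows from \eqref{quantiles}.
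\end{proof}

We end with a consequence for the cases in which $a^*$ is not determined exactly above. Let $c^2>p$ and $2p(p-2)/c^2<a<2(p-2)$. By Theorem \ref{T4} and \eqref{facts}, the constant $a$ is dominating if and only if $G(a,t)\geq1-\alpha$ on the bounded range
\[
c^2<t^2<c^2+\frac{2ac^2-4p(p-2)}{2(p-2)-a}.
\]

\end{document}
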